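\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\bm{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{A short proof that Goldbach primes have level of distribution $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akeno showed that, for almost all even $N$, the primes $p$ for which $N-p$ is also prime have level of distribution $1/6$. We give a short proof of this theorem, which also raises the level to $1/4$. It uses only the Bombieri--Vinogradov theorem, Vaughan's identity and the large sieve.
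\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{P}$ for the primes, and call $\mathbb{P}\cap(N-\mathbb{P})$ the set of Goldbach primes of $N$. For almost all $N$, the circle method gives an asymptotic formula for the size of this set in terms of the singular series
\[ \Ss(N)=\prod_p\left(1+\frac{c_p(N)}{\varphi(p)^2}\right), \]
where $c_s(N)$ is Ramanujan's sum. To measure how the set is spread over residue classes, fix $\eta>0$ and smooth functions $w_1,w_2$ supported on $[\eta,1]$. For $(d,l(N-l))=1$, put
\[ R_{d,l}(N)=\sum_{\substack{m+n=N\\ m\equiv l \bmod d}}\Lambda(m)\Lambda(n)w_1(m/X)w_2(n/X)-\frac{\Ss(N)}{\psi_N(d)}J(N), \]
where
\[ J(N)=\sum_{m+n=N}w_1(m/X)w_2(n/X),\qquad
\psi_N(d)=d\prod_{\substack{p|d\\ p|N}}\left(1-\frac1p\right)\prod_{\substack{p|d\\ p\nmid N}}\left(1-\frac2p\right). \]

If $l$ is chosen independently of $N$, errors of this kind can be averaged over moduli up to nearly $X^{1/2}$; see Mikawa \cite{Mik} and Kawada \cite{Kaw}. Tolev \cite{Tol} and Matom\"aki \cite{Mat} impose congruences on both summands.

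The problem is harder when $l$ may vary with $N$, because Bessel's inequality no longer applies directly. Maier and Pomerance \cite[Theorem 3.1]{MP} treated the analogous question for prime pairs, with moduli up to a small power of $X$. Akeno \cite[Theorem 1.1]{Ake} reached $d\le X^\theta$ for every $\theta<1/6$. His major arcs have denominators up to $X^{\theta+\varepsilon}$. To evaluate them he needs the Choi--Kumchev mean value theorem \cite{CK}, results on primes in short intervals, and character sum estimates from \cite{MP}.

We avoid all of these and obtain a longer range of moduli.

\begin{thm}\label{T1}
For every $A>0$ and $k\ge0$ there is $B=B(A,k)$ such that
\[ \sum_{d\le X^{1/4}(\ln X)^{-B}}\tau(d)^k\sup_{l:(d,l(N-l))=1}|R_{d,l}(N)|\ll\frac{X}{(\ln X)^A} \]
for all but $O(X(\ln X)^{-A})$ integers $N\in(X/2,X]$. An empty supremum is read as $0$.
\end{thm}

In particular the bound holds for the sum over $d\le X^\theta$ with any fixed $\theta<1/4$, so Theorem \ref{T1} contains \cite[Theorem 1.1]{Ake}. We do not revisit the sieve applications in \cite{Ake}, or the variant for the switched problem that is proved there for their sake.

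The proof gives each modulus $d$ its own major arcs, centred at the fractions $c/(sd)$ with $s$ at most a power of $\ln X$. On these arcs the Bombieri--Vinogradov theorem yields the main term at once. The dissection amounts to running the circle method inside a progression. It was used by Salmensuu \cite{Sal}, and our major arc computation follows \cite[Section 3]{Sal}. On the minor arcs we expand the congruence in characters before applying Bessel's inequality, as Akeno does with additive characters.

The new ingredient is Theorem \ref{EXP}, a mean square bound for all moduli together, each on its own minor arcs. Salmensuu \cite[Section 4]{Sal} has such a bound for a single modulus, but summing it would lose a factor equal to the number of moduli. We avoid that loss by the large sieve and a count of fractions. The possibility that the large sieve could improve the exponential sum estimate of \cite{Ake} is raised in Section 2 of that paper.

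Throughout, $X$ is large, $L=\ln X$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. We write $\|x\|$ for the distance from $x$ to $\Z$, and $m\sim M$ for $M<m\le2M$. A star restricts a sum to primitive characters or to reduced residues. Implied constants may depend on $A,B,k,\eta$ and the smooth weights.

\subsection{AI tool disclosure}
The argument and the text were produced by an AI model. No step relies on a computer calculation.

\section{Exponential sum estimate}

Let $1\le P\le X^{1/20}$ and $D=X^{1/4}/P$. For $d\le D$ define
\[ \Maj_d=\bigcup_{s\le P}\bigcup_{c\in\Z}\left\{\alpha\in\T:\left\|\alpha-\frac{c}{sd}\right\|\le\frac PX\right\},\qquad \mi_d=\T\setminus\Maj_d. \]
Observe that $\mi_d\subset\mi_r$ whenever $r|d$.

\begin{thm}\label{EXP}
Let $w$ be smooth and supported on $[\eta,1]$. Uniformly for $\alpha\in\T$,
\[ \sum_{\substack{d\le D\\ \alpha\in\mi_d}}\frac1{\tau(d)}\sums_{\chi\bmod d}\left|\sum_n\Lambda(n)\chi(n)e(\alpha n)w(n/X)\right|^2\ll X^2L^8P^{-1/2}. \]
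\end{thm}

The multiplicative large sieve alone gives $O(X^2L)$, so the content of the theorem is the saving of a power of $P$.

Fix $\alpha$ for the rest of this section. By Dirichlet's theorem,
\[ \alpha=\frac aq+\epsilon,\qquad (a,q)=1,\qquad q\le X^{1/2},\qquad |\epsilon|\le\frac1{qX^{1/2}}. \]
Put $T=1+X|\epsilon|$, so that $qT\le2X^{1/2}$. Given $d$, write $g=(d,q)$ and $h=q/g$. Since $a/q=a(d/g)/(hd)$, the condition $\alpha\in\mi_d$ forces $h>P$ or $X|\epsilon|>P$. In both cases
\begin{equation}\label{hT} hT>P. \end{equation}
For a finitely supported function $f$ on the positive integers, define the seminorm $\Nn(f)$ by
\[ \Nn(f)^2=\sum_{\substack{d\le D\\ \alpha\in\mi_d}}\frac1{\tau(d)}\sums_{\chi\bmod d}\left|\sum_nf(n)\chi(n)e(\alpha n)\right|^2. \]

We need three standard facts. First, if $\chi$ is primitive modulo $d$, then for all $n$
\begin{equation}\label{gauss} \chi(n)=\frac1{G(\overline\chi)}\sums_{c\bmod d}\overline\chi(c)e(cn/d), \end{equation}
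where the Gauss sum $G(\overline\chi)$ has absolute value $d^{1/2}$ \cite[Chapter 9]{Dav}. Second, if $v$ is smooth and supported on $[\eta,1]$, Poisson summation gives
\begin{equation}\label{poisson} \sum_ne(\xi n)v(n/Y)\ll_{j,v}Y(1+Y\|\xi\|)^{-j}\qquad(Y\ge1,\ j\ge1). \end{equation}
The third is the large sieve for points that need not be well spaced, with Gallagher's proof \cite{Gal}.

\begin{lem}\label{LS}
Let $K\ge2$ and $F(x)=\sum_{n\sim K}f(n)e(nx)$. For finitely many points $x_i\in\T$ and weights $\lambda_i\ge0$,
\[ \sum_i\lambda_i|F(x_i)|^2\ll K\|f\|_2^2\,\sup_{\xi\in\T}\sum_{i:\|x_i-\xi\|\le1/K}\lambda_i. \]
\end{lem}

\begin{proof}
The fundamental theorem of calculus gives
\[ |F(x_i)|^2\le\int_{\|x_i-\xi\|\le1/K}\left(K|F(\xi)|^2+2|F(\xi)F'(\xi)|\right)d\xi. \]
Multiply by $\lambda_i$ and sum over $i$. By the Cauchy--Schwarz inequality and Parseval's identity, the integral of the same integrand over $\T$ is $O(K\|f\|_2^2)$.
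\end{proof}

We shall apply this to the points $m\alpha+c/d$. The next lemma limits how much they can cluster.

\begin{lem}\label{count}
Let $M,K\ge1$ with $MK\asymp X$, let $q=gh$, and let $\xi\in\R$. The number of integer triples $(m,d,c)$ with
\[ m\sim M,\qquad 1\le d\le D,\qquad (d,q)=g,\qquad (c,d)=1,\qquad \left|m\alpha+\frac cd-\xi\right|\le\frac1K \]
is
\[ \ll\left(1+\frac{qTD^2}{g^2K}\right)\left(1+\frac M{hT}\right). \]
\end{lem}

\begin{proof}
Put $x=ma/q+c/d$ and $d'=d/g$, so that $(d',h)=1$ and
\begin{equation}\label{near} |x+m\epsilon-\xi|\le1/K. \end{equation}
The fraction $qx=ma+hc/d'$ has exact denominator $d'\le D/g$. Hence distinct values of $x$ differ by at least $g^2/(qD^2)$. By \eqref{near}, they all lie within $1/K+2M|\epsilon|\ll T/K$ of $\xi$. So $x$ takes $O(1+qTD^2/(g^2K))$ values.

Now fix $x$. The denominator of $qx$ determines $d$. Since $dx=mad'/h+c$ and $(ad',h)=1$, the class of $m$ modulo $h$ is determined too. By \eqref{near} and $m\sim M$, the integer $m$ lies in an interval of length
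\[ \ll\min\left(M,\frac1{K|\epsilon|}\right)\ll\frac MT. \]
This leaves $O(1+M/(hT))$ values of $m$, and each of them determines $c$.
\end{proof}

\begin{lem}[Type II bound]\label{II}
Let $f_1,f_2$ be supported on $m\sim M$ and $n\sim K$ respectively, where $M,K\ge X^{1/20}$ and $MK\asymp X$. Then
\[ \Nn(f_1*f_2)^2\ll XLP^{-1/2}\|f_1\|_2^2\|f_2\|_2^2. \]
\end{lem}

\begin{proof}
By symmetry we may take $M\le K$. Let $F(x)=\sum_nf_2(n)e(nx)$. The Cauchy--Schwarz inequality in $m$, followed by \eqref{gauss} and the orthogonality of characters, gives
\begin{align*}
\sums_{\chi\bmod d}\left|\sum_{m,n}f_1(m)f_2(n)\chi(mn)e(\alpha mn)\right|^2
&\le\|f_1\|_2^2\sum_{m\sim M}\ \sums_{\chi\bmod d}\left|\sum_nf_2(n)\chi(n)e(\alpha mn)\right|^2\\
&\le\|f_1\|_2^2\sum_{m\sim M}\ \sums_{c\bmod d}|F(m\alpha+c/d)|^2.
\end{align*}
Sum over $d$, and apply Lemma \ref{LS} to the points $m\alpha+c/d$ with weights $1/\tau(d)$. To bound the supremum over $\xi$, sort the moduli by $g=(d,q)$ and use $\tau(d)\ge\tau(g)$, \eqref{hT} and Lemma \ref{count}. We obtain
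\begin{equation}\label{four}
\Nn(f_1*f_2)^2\ll\|f_1\|_2^2\|f_2\|_2^2\sum_{\substack{gh=q\\ hT>P}}\frac1{\tau(g)}\left(K+\frac{qTD^2}{g^2}+\frac{MD^2}g+\frac X{hT}\right).
\end{equation}

The first term in the bracket contributes at most $K\tau(q)\ll X^{19/20+1/40}\le XP^{-1/2}$. Since $qT$ and $M$ are $O(X^{1/2})$, the next two contribute $O(X^{1/2}D^2L)=O(XLP^{-2})$. For the last term, the inequalities $\tau(q)\le\tau(g)\tau(h)$ and $\tau(h)\le2h^{1/2}$ give
\[ \frac1{\tau(g)hT}\le\frac{\tau(h)}{\tau(q)hT}\le\frac2{\tau(q)P^{1/2}}. \]
There are at most $\tau(q)$ pairs $(g,h)$, so this term contributes $O(XP^{-1/2})$.
\end{proof}

\begin{rem}
The weight $1/\tau(d)$ is there for this last step, since $\sum_{h|q,\,h>P}1/h$ need not be small when $q$ has many divisors. The exponent $1/4$ comes from the two middle terms of \eqref{four}.
\end{rem}

\begin{lem}[Type I bound]\label{I}
Let $f_1$ be supported on $m\le X^{1/10}$ with $|f_1|\le L$, and let $v$ be smooth and supported on $[\eta,1]$. Then $f(n)=(f_1*1)(n)v(n/X)$ satisfies
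\[ \Nn(f)^2\ll X^2L^4P^{-1/2}. \]
\end{lem}

\begin{proof}
Let $\chi$ be primitive modulo $d\le D$. By \eqref{gauss} and \eqref{poisson},
\[ \sum_nf(n)\chi(n)e(\alpha n)\ll\frac L{d^{1/2}}\sum_{m\le X^{1/10}}\ \sums_{c\bmod d}\frac Xm\left(1+\frac Xm\left\|m\alpha+\frac cd\right\|\right)^{-20}. \]
Here $m|\epsilon|\le X^{-2/5}/q\le1/(2qd)$. So if $ma/q+c/d\notin\Z$, then
\[ \|m\alpha+c/d\|\ge1/(2qd)\gg X^{-3/4}, \]
and the summand is $O(X^{-2})$. These terms contribute $O(1)$ in total.

If $ma/q+c/d\in\Z$, then comparing denominators gives $d=q/(q,m)$. Thus $d|q$, and $h=q/d$ divides $m$. Moreover $m$ determines $c$, and $\|m\alpha+c/d\|=m|\epsilon|$, so the summand is at most $X/(mT)$. Summing over the multiples $m$ of $h$, we find
\[ \sum_nf(n)\chi(n)e(\alpha n)\ll\1_{d|q}\frac{XL^2}{d^{1/2}hT}+1. \]
There are at most $d$ characters modulo $d$. Hence, by \eqref{hT},
\[ \Nn(f)^2\ll X^2L^4\sum_{h:\,hT>P}(hT)^{-2}+D^2\ll X^2L^4P^{-1/2}. \qedhere \]
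\end{proof}

\begin{proof}[Proof of Theorem \ref{EXP}]
Let $V=X^{1/20}$. On the integers exceeding $V$, Vaughan's identity \cite[Chapter 24]{Dav} reads
\[ \Lambda=\mu_{\le V}*\ln-(\mu_{\le V}*\Lambda_{\le V})*1+\Lambda_{>V}*(\mu_{>V}*1), \]
where a subscript restricts the support. Multiply by $w(n/X)$ and use the triangle inequality for $\Nn$.

Lemma \ref{I} covers the second term, since $|\mu_{\le V}*\Lambda_{\le V}|\le\ln$. It also covers the first, because
\[ (\mu_{\le V}*\ln)(n)=\sum_{m|n,\ m\le V}\mu(m)\bigl(\ln(X/m)+\ln(n/X)\bigr) \]
and $w(y)\ln y$ is smooth.

In the third term, both factors vanish up to $V$, and they are bounded by $\ln$ and $\tau$ respectively. Split them into dyadic pieces $f_1,f_2$, supported on $m\sim M$ and $n\sim K$ with $M,K\in\{V,2V,4V,\dots\}$. Only the $O(L)$ pairs with $\eta X/4\le MK\le X$ contribute, and for each of them $\|f_1\|_2^2\|f_2\|_2^2\ll XL^5$. Mellin inversion gives
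\[ w(mn/X)=\int_\R\widetilde w(t)X^{-it}m^{it}n^{it}\,dt \]
with $\widetilde w$ integrable. Absorb $m^{it}$ and $n^{it}$ into $f_1$ and $f_2$. By Minkowski's inequality and Lemma \ref{II}, each pair then has seminorm $O(XL^3P^{-1/4})$. Adding the $O(L)$ pairs and squaring finishes the proof.
\end{proof}

\section{Level of distribution of Goldbach primes}

From now on $P=L^B$ for a fixed $B>0$, and $D=X^{1/4}/P$ as before. Write
\[ R_d(N)=\sup_{l:(d,l(N-l))=1}|R_{d,l}(N)|. \]
We prove the following averaged form of Theorem \ref{T1}.

\begin{thm}\label{mean}
We have
\[ \sum_{N\le X}\sum_{d\le D}R_d(N)\ll X^2L^7P^{-1/4}. \]
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1} assuming Theorem \ref{mean}]
The divisor weight is removed in the usual way, as in \cite{Ake}. Lemma \ref{sing} below gives
\[ 0\le\frac{\Ss(N)}{\psi_N(d)}\le\frac d{\varphi(d)^2}\frac N{\varphi(N)}\ll\frac Ld, \]
so trivially $R_d(N)\ll XL^2/d$. By the Cauchy--Schwarz inequality,
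\[ \sum_{N\le X}\sum_{d\le D}\tau(d)^kR_d(N)\ll\left(X^2L^2\sum_{d\le D}\frac{\tau(d)^{2k}}d\right)^{1/2}\left(X^2L^7P^{-1/4}\right)^{1/2}. \]
This is $O(X^2L^{-2A})$ once $B$ is large in terms of $A$ and $k$. The sum over $d$ can therefore exceed $XL^{-A}$ for only $O(XL^{-A})$ values of $N$.
\end{proof}

\subsection{Arithmetic lemmas}

When $(s,d)=1$, let $\overline s$ and $\overline d$ be the inverses of $s$ modulo $d$ and of $d$ modulo $s$. Then
\begin{equation}\label{recip} \frac1{sd}\equiv\frac{\overline s}d+\frac{\overline d}s\pmod1. \end{equation}

\begin{lem}\label{ram}
If $(a,s)=(l,d)=1$, then
\[ \sums_{\substack{u\bmod sd\\ u\equiv l\bmod d}}e\left(\frac{au}{sd}\right)=\1_{(s,d)=1}\,\mu(s)\,e\left(\frac{al\overline s}d\right). \]
\end{lem}

\begin{proof}
Suppose that a prime $p$ divides $(s,d)$. Then $sd/p$ is a multiple of both $s$ and $d$, so the shift $u\mapsto u+sd/p$ permutes the range of summation. It multiplies the sum by $e(a/p)\ne1$, and so the sum is zero. If $(s,d)=1$, then \eqref{recip} and the Chinese remainder theorem show that the sum is $e(al\overline s/d)c_s(a\overline d)$, and $c_s(a\overline d)=\mu(s)$.
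\end{proof}

\begin{lem}\label{sing}
If $(d,l(N-l))=1$ for some $l$, then $\psi_N(d)\ne0$ and
\[ \frac{\Ss(N)}{\psi_N(d)}=\frac d{\varphi(d)^2}\prod_{p\nmid d}\left(1+\frac{c_p(N)}{\varphi(p)^2}\right)=\frac d{\varphi(d)^2}\sum_{(s,d)=1}\frac{\mu(s)^2c_s(N)}{\varphi(s)^2}. \]
The terms with $s>Y$ in the last series have absolute sum at most
\[ Z(N,Y)=\sum_{s>Y}\frac{(s,N)}{\varphi(s)^2}, \]
and $\sum_{N\le X}Z(N,Y)\ll X(1+Y)^{-1/2}$ for all $Y\ge0$.
\end{lem}

\begin{proof}
The hypothesis rules out $d$ even with $N$ odd, so $\psi_N(d)\neq0$. Let $\nu_p=1$ if $p|N$, and $\nu_p=2$ otherwise. The identities follow on applying
\[ 1+\frac{c_p(N)}{\varphi(p)^2}=\left(1-\frac{\nu_p}p\right)\left(1-\frac1p\right)^{-2} \]
to the primes dividing $d$. The bounds follow from $|c_s(N)|\le(s,N)$ and $\sum_{N\le X}(s,N)\le X\tau(s)$.
\end{proof}

\subsection{Analytic lemma}

Let
\[ E(r)=\max_{y\le X}\ \max_{u\bmod r}\left|\sum_{\substack{n\le y\\ n\equiv u\bmod r}}\Lambda(n)-\1_{(u,r)=1}\frac{\lfloor y\rfloor}{\varphi(r)}\right|. \]
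For $r\le X$, a non-reduced class contributes only $O(L^2)$. So the Bombieri--Vinogradov theorem \cite[Chapter 28]{Dav} gives, for every $C>0$,
\begin{equation}\label{BV} \sum_{r\le X^{1/4}}E(r)\ll_CXL^{-C}. \end{equation}
For $i=1,2$ put
\[ S^{(i)}_{l,d}(\alpha)=\sum_{n\equiv l\bmod d}\Lambda(n)e(\alpha n)w_i(n/X),\qquad W_i(\alpha)=\sum_ne(\alpha n)w_i(n/X), \]
and write $S^{(i)}$ for $S^{(i)}_{1,1}$.

\begin{lem}\label{approx}
If $s\le P$, $(a,s)=(l,d)=1$ and $|\epsilon|\le P/X$, then
\[ S^{(i)}_{l,d}\left(\frac a{sd}+\epsilon\right)=\1_{(s,d)=1}\frac{\mu(s)e(al\overline s/d)}{\varphi(s)\varphi(d)}W_i(\epsilon)+O(P^2E(sd)). \]
\end{lem}

\begin{proof}
Split the class $l\bmod d$ into $s$ classes $u\bmod sd$. The function $y\mapsto e(\epsilon y)w_i(y/X)$ has total variation $O(P)$. By partial summation, the class $u$ contributes
\[ e\left(\frac{au}{sd}\right)\frac{\1_{(u,sd)=1}}{\varphi(sd)}W_i(\epsilon)+O(PE(sd)). \]
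Now sum over $u$ using Lemma \ref{ram}.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}

For $\Omega\subset\T$ let
\[ I_{d,l}(N;\Omega)=\int_\Omega S^{(1)}_{l,d}(\alpha)S^{(2)}(\alpha)e(-N\alpha)\,d\alpha. \]
The first sum in the definition of $R_{d,l}(N)$ equals $I_{d,l}(N;\T)$. We split $\T$ into $\mi_d$ and $\Maj_d$.

\begin{lem}[Minor arc bound]\label{minor}
We have
\[ \sum_{N\le X}\sum_{d\le D}\sup_{l:(d,l)=1}|I_{d,l}(N;\mi_d)|\ll X^2L^7P^{-1/4}. \]
\end{lem}

\begin{proof}
Let $S(\alpha,\chi)=\sum_n\Lambda(n)\chi(n)e(\alpha n)w_1(n/X)$. Detecting the congruence by characters gives
\[ \sup_{l:(d,l)=1}|I_{d,l}(N;\mi_d)|\le\frac1{\varphi(d)}\sum_{\chi\bmod d}\left|\int_{\mi_d}S(\alpha,\chi)S^{(2)}(\alpha)e(-N\alpha)\,d\alpha\right|. \]
The class $l$ has now disappeared. By the Cauchy--Schwarz and Bessel inequalities, the sum over $N\le X$ of the last absolute value is at most
\begin{equation}\label{bessel} X^{1/2}\left(\int_{\mi_d}|S(\alpha,\chi)S^{(2)}(\alpha)|^2\,d\alpha\right)^{1/2}. \end{equation}

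For a primitive character $\chi^*$ modulo $r$, put
\[ H(\chi^*)=\int_{\mi_r}|S(\alpha,\chi^*)S^{(2)}(\alpha)|^2\,d\alpha. \]
If $\chi^*$ induces $\chi$, then $r|d$, so $\mi_d\subset\mi_r$, and $S(\alpha,\chi)=S(\alpha,\chi^*)+O(L^2)$. Also $\int_\T|S^{(2)}|^2\ll XL^2$ by Parseval's identity. Hence \eqref{bessel} is at most $X^{1/2}H(\chi^*)^{1/2}+O(XL^3)$.

Since $\sum_{d\le D,\,r|d}1/\varphi(d)\ll L/\varphi(r)$, the sum in the lemma is
\begin{align*}
&\ll X^{1/2}L\sum_{r\le D}\frac1{\varphi(r)}\sums_{\chi\bmod r}H(\chi)^{1/2}+XDL^3\\
&\ll X^{1/2}L\left(\sum_{r\le D}\frac{\tau(r)}{\varphi(r)}\right)^{1/2}\left(\sum_{r\le D}\frac1{\tau(r)}\sums_{\chi\bmod r}H(\chi)\right)^{1/2}+XDL^3.
\end{align*}
The sum in the first bracket is $O(L^2)$. By Theorem \ref{EXP}, the sum in the second is
\[ \int_\T|S^{(2)}(\alpha)|^2\sum_{\substack{r\le D\\ \alpha\in\mi_r}}\frac1{\tau(r)}\sums_{\chi\bmod r}|S(\alpha,\chi)|^2\,d\alpha\ll X^3L^{10}P^{-1/2}. \]
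Inserting these two bounds proves the lemma.
\end{proof}

\begin{lem}[Major arc estimate]\label{major}
We have
\[ \sum_{N\le X}\sum_{d\le D}\sup_{l:(d,l(N-l))=1}\left|I_{d,l}(N;\Maj_d)-\frac{\Ss(N)}{\psi_N(d)}J(N)\right|\ll X^2LP^{-1/2}. \]
\end{lem}

\begin{proof}
Each centre of an arc of $\Maj_d$ can be written uniquely as $a/(sd)+b/d$, with $1\le a\le s\le P$, $(a,s)=1$ and $b\in\Z/d\Z$. Distinct centres are at least $1/(dP^2)>2P/X$ apart, so the arcs are disjoint. Summing over $b$ picks out the congruence $n\equiv N-l\bmod d$ in $S^{(2)}$. Thus, writing $\alpha=a/(sd)+\epsilon$,
\[ I_{d,l}(N;\Maj_d)=d\sum_{s\le P}\ \sums_{1\le a\le s}\int_{|\epsilon|\le P/X}S^{(1)}_{l,d}(\alpha)S^{(2)}_{N-l,d}(\alpha)e(-N\alpha)\,d\epsilon. \]

Apply Lemma \ref{approx} to both factors. Each factor, and each main term, is trivially $O(XL/d)$. So the error in the integrand is $O(P^2E(sd)XL/d)$. By \eqref{recip}, the phases that do not involve $\epsilon$ multiply to
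\[ e\left(\frac{al\overline s}d+\frac{a(N-l)\overline s}d-\frac{aN}{sd}\right)=e\left(-\frac{aN\overline d}s\right), \]
and the sum of this over $a$ is $c_s(N)$. Therefore
\begin{align*}
I_{d,l}(N;\Maj_d)&=\frac d{\varphi(d)^2}\sum_{\substack{s\le P\\ (s,d)=1}}\frac{\mu(s)^2c_s(N)}{\varphi(s)^2}\int_{|\epsilon|\le P/X}W_1(\epsilon)W_2(\epsilon)e(-N\epsilon)\,d\epsilon\\
&\quad+O\left(P^4L\sum_{s\le P}E(sd)\right).
\end{align*}

By \eqref{poisson} we have $W_i(\epsilon)\ll1/\|\epsilon\|$. Extending the integral to $\T$ shows that it equals $J(N)+O(X/P)$, and $J(N)\ll X$. Completing the sum over $s$ by Lemma \ref{sing}, we get, uniformly in $l$,
\[ I_{d,l}(N;\Maj_d)-\frac{\Ss(N)}{\psi_N(d)}J(N)\ll\frac{dX}{\varphi(d)^2}\left(\frac{Z(N,0)}P+Z(N,P)\right)+P^4L\sum_{s\le P}E(sd). \]
Now sum over $N$ and $d$. By Lemma \ref{sing} and $\sum_{d\le D}d/\varphi(d)^2\ll L$, the first term on the right contributes $O(X^2LP^{-1/2})$. Since $PD=X^{1/4}$, the second contributes at most
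\[ XP^5L\sum_{r\le X^{1/4}}E(r), \]
which is $O(X^2LP^{-1})$ by \eqref{BV} with $C=6B$.
\end{proof}

Adding the bounds of Lemmas \ref{minor} and \ref{major} proves Theorem \ref{mean}, and with it Theorem \ref{T1}. \qed

\end{document}
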